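\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{remark}{Remark}
\newtheorem*{notation}{Notation}
\newenvironment{letterthm}[1]{\begin{trivlist}\item[\hskip\labelsep{\bfseries Theorem #1.}]}{\end{trivlist}}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb{K}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\h}{\mathbf{h}}
\newcommand{\g}{\mathbf{g}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\q}{\mathbf{q}}
\newcommand{\rP}{\mathrm{P}}
\newcommand{\rQ}{\mathrm{Q}}
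\newcommand{\rG}{\mathrm{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Vect}{\mathbf{Vec}}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ch}{ch}

\begin{document}
\title{The classification of freely self-dual Hopf monoids in species}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A connected, finite-dimensional Hopf monoid in species is freely self-dual if its product and coproduct have the same structure constants in some basis permuted by the symmetric groups. Marberg introduced these objects and classified those whose product preserves the basis. We classify all of them, over every field of characteristic zero. The freely self-dual structures on a given basis correspond to the self-adjoint Lie bimonoid structures on a certain species with a symmetric form, which we call the logarithm of the basis.

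We show that freely self-dual Hopf monoids are all commutative if and only if the field is formally real. In particular, Marberg's commutativity theorem, which is stated for subfields of $\CC$, fails over $\CC$. Over a field that is not formally real, every finite-dimensional connected Hopf monoid is a factor of a freely self-dual one.

We also settle two problems left open by Marberg. Every commutative and cocommutative connected Hopf monoid with a finite basis is freely self-dual if and only if every positive integer is a square in the field. A freely self-dual Hopf monoid with integer structure constants is strongly self-dual after a change of signs.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Background}

Let $\K$ be a field, of characteristic zero unless we say otherwise. A \emph{vector species} $\p$ assigns, functorially, a $\K$-vector space $\p[I]$ to each finite set and an isomorphism $\p[\sigma]$ to each bijection. A \emph{connected Hopf monoid} is a vector species $\h$ with $\h[\varnothing]=\K$, together with natural maps
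\[
\nabla_{S,T}:\h[S]\otimes\h[T]\to\h[S\sqcup T]
\qquad\text{and}\qquad
\Delta_{S,T}:\h[S\sqcup T]\to\h[S]\otimes\h[T]
\]
obeying the axioms recalled in Section \ref{tensor-sect}. Our notation follows \cite{AM,M}. A \emph{basis} of $\h$ is a set species $\rP$ with $\h=\K\rP$ and $\rP[\varnothing]=\{1\}$. It is \emph{finite} if every set $\rP[I]$ is finite.

Marberg \cite{M} calls $\h$ \emph{freely self-dual} (FSD) with respect to a finite basis $\rP$ if, for all basis elements $x,y,z$, the coefficient of $z$ in $\nabla_{S,T}(x\otimes y)$ equals the coefficient of $x\otimes y$ in $\Delta_{S,T}(z)$. If products of basis elements are also basis elements, then $\h$ is \emph{strongly self-dual} (SSD). These notions are modeled on Zelevinsky's positive self-dual Hopf algebras \cite{Z}.

The first main result of that paper \cite[Theorem A]{M} asserts that, when $\K\subset\CC$, an FSD Hopf monoid is commutative and cocommutative. By a theorem of Stover \cite{Sto}, it would then be the free commutative Hopf monoid $\cS(\q)$ on some species $\q$. Marberg goes on to show that the SSD Hopf monoids are the $\cS(\q)$ for which $\q$ has a finite basis \cite[Theorems B and C]{M}. He leaves two problems open.
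\begin{itemize}
\item[(1)] Decide which Hopf monoids $\cS(\q)$ are FSD. In particular, when $\K=\CC$, is it enough that $\cS(\q)$ have a finite basis? (See the remark after \cite[Theorem 3.2.3]{M}.)
\item[(2)] Classify the FSD Hopf monoids whose structure constants are nonnegative integers. (This is the Problem in \cite[Section 1.2]{M}.)
\end{itemize}
The later papers \cite{M2,San} develop the theory of linearized Hopf monoids, but we know of no solution to either problem. The following example shows that a full classification must also deal with noncommutative objects.

\begin{example}\label{intro-ex}
Take $\K=\CC$. Let $\rG[I]$ be the set of oriented simple graphs on $I$ whose arcs are colored red or blue. For $\gamma\in\rG[S\sqcup T]$, put $a_{S,T}(\gamma)=0$ if some arc goes from $T$ to $S$. Otherwise put $a_{S,T}(\gamma)=(\sqrt{-1})^k$, where $k$ counts the blue arcs from $S$ to $T$. By Proposition \ref{graph-prop}, the formulas
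\[
\nabla_{S,T}(\gamma_S\otimes\gamma_T)=\sum_{\gamma|_S=\gamma_S,\ \gamma|_T=\gamma_T}a_{S,T}(\gamma)\,\gamma
\qquad\text{and}\qquad
\Delta_{S,T}(\gamma)=a_{S,T}(\gamma)\,\gamma|_S\otimes\gamma|_T
\]
define a connected Hopf monoid. It is visibly FSD, and the two products of a pair of vertices are different.
\end{example}

Thus \cite[Theorem A]{M} is false as stated. Its proof uses a Hermitian form \cite[Proposition 3.1.7]{M}, and is valid when the structure constants are real. (Our references to \cite{M} are to the arXiv version.)

\subsection{Outline}

Our main result is the classification in Theorem D below. Section \ref{prelim-sect} collects the definitions that it needs. Section \ref{squares-sect} contains the results that follow from elementary arguments with sums of squares. Recall that a field is \emph{formally real} if a nonempty sum of nonzero squares in it never vanishes.

\begin{letterthm}{A}(See Theorem \ref{real-thm}.)
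Let $\K$ be a field of any characteristic. All FSD Hopf monoids over $\K$ are commutative and cocommutative if and only if $\K$ is formally real.
\end{letterthm}

The next theorem solves problem (2), and shows that its positivity hypothesis is not needed.

\begin{letterthm}{B}(See Theorem \ref{int-thm}.)
Suppose $\h$ is FSD with respect to a basis in which its structure constants are integers. Then $\h$ is SSD with respect to a basis that differs from the given one only by signs. If the constants are nonnegative integers, then $\h$ is SSD with respect to the given basis.
\end{letterthm}

In Section \ref{structure-sect} we study arbitrary connected Hopf monoids. A \emph{Lie bimonoid} is a Lie bialgebra $\g$ in the category of species with $\g[\varnothing]=0$.

\begin{letterthm}{C}(See Theorem \ref{U-thm}.)
There is an equivalence $\cU$ from Lie bimonoids to connected Hopf monoids such that $\cU(\g)=\cS(\g)$ as a species, and such that $\cU(\g^*)=\cU(\g)^*$ under the standard pairing whenever $\g$ is finite-dimensional.
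\end{letterthm}

This is an adaptation to species of known ideas from quantization. Its one deep input is the existence of the universal quantization of Etingof and Kazhdan \cite{EK1,EK2}. Our proof that $\cU$ is an equivalence follows the method of Enriquez and Etingof \cite{EE}. Etingof and Gelaki \cite{EGe} used terminating quantization formulas in a similar way to classify coconnected Hopf algebras. The compatibility of quantization with duality is treated by Enriquez and Geer \cite{EG} and by Merkulov and \v{Z}ivkovi\'c \cite{MZ}, who show that every universal quantization is homotopy equivalent to one that commutes with duality. We need an equality that respects symmetric forms, and we give a direct proof of it.

Section \ref{class-sect} contains the classification. A \emph{quadratic species} is a finite-dimensional species with invariant nondegenerate symmetric bilinear forms. If $\rP$ is a finite set species with $|\rP[\varnothing]|=1$, then $\K\rP$ is quadratic, with $\rP$ orthonormal. Up to isometry there is at most one quadratic species $\q$ with $\q[\varnothing]=0$ for which $\cS(\q)$ is isometric to $\K\rP$. We denote it by $\Log\rP$. It is computed degree by degree, by taking orthogonal complements. A Lie bimonoid structure on a quadratic species is \emph{orthogonal} if its bracket and cobracket are adjoint.

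\begin{letterthm}{D}(See Theorem \ref{main-thm}.)
There is an FSD Hopf monoid with basis $\rP$ if and only if $\Log\rP$ exists. In that case $\cU$ induces a bijection
\[
\left\{\begin{array}{c}\text{orthogonal Lie bimonoid}\\ \text{structures on }\Log\rP\end{array}\right\}
\ \longleftrightarrow\
\left\{\begin{array}{c}\text{Hopf monoid structures on }\K\rP\\ \text{that are FSD with respect to }\rP\end{array}\right\},
\]
with both sides taken up to isometric isomorphism. The zero bracket gives the only commutative structure. If $\K$ is formally real, then there are no others.
\end{letterthm}

Theorem D answers problem (1) over every field of characteristic zero: $\cS(\q)$ is FSD exactly when $\q$ is the underlying species of some $\Log\rP$. Over $\RR$ and $\CC$ this condition simplifies.

\begin{letterthm}{E}(See Theorem \ref{sqrt-thm}.)
Every commutative and cocommutative connected Hopf monoid with a finite basis is FSD if and only if every positive integer is a square in $\K$. Over such a field, $\rP$ is the basis of an FSD Hopf monoid if and only if $\K\rP$ admits any connected Hopf monoid structure.
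\end{letterthm}

When $\K$ is not formally real, Theorem D does not produce a list. Our last theorem shows that a list would have to account for all finite-dimensional connected Hopf monoids.

\begin{letterthm}{F}(See Theorem \ref{factor-thm}.)
If $\K$ is not formally real, then every finite-dimensional connected Hopf monoid is a Cauchy factor of an FSD Hopf monoid.
\end{letterthm}

We do not obtain a classification in positive characteristic.

\section{Preliminaries}\label{prelim-sect}

General references for this section are \cite{AM,AM2}.

\subsection{Species in tensor categories}\label{tensor-sect}

By a \emph{tensor category} we mean a $\K$-linear additive symmetric monoidal category, with bilinear tensor product, in which idempotents split. The main example is the category $\Vect$ of vector spaces, but we need others in Section \ref{structure-sect}. A \emph{species} in a tensor category $\cA$ is a functor $\p$ from finite sets and bijections to $\cA$. We call the morphisms $\p[\sigma]$ \emph{relabelings}, and write $\p[n]$ for $\p[\{1,\dots,n\}]$. The species is \emph{positive} if $\p[\varnothing]=0$. Species in $\cA$ form a tensor category under the \emph{Cauchy product}
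\[(\p\cdot\q)[I]=\bigoplus_{I=S\sqcup T}\p[S]\otimes\q[T].\]

\begin{notation}
The symbol $\tau$ denotes the interchange of two factors. We often write identities with elements, using $xy$ for a product and $\Delta(x)=x_{(1)}\otimes x_{(2)}$ for a coproduct. Each variable occurs once in each term, so these formulas abbreviate identities between morphisms and make sense in any tensor category.
\end{notation}

\begin{definition}
A \emph{connected Hopf monoid} is a species $\h$, with $\h[\varnothing]$ the unit object, together with an associative morphism $\nabla:\h\cdot\h\to\h$ and a coassociative morphism $\Delta:\h\to\h\cdot\h$. The components $\nabla_{S,T}$ and $\Delta_{S,T}$ must be the canonical identifications when $S$ or $T$ is empty. We also require that $\Delta(xy)=\Delta(x)\Delta(y)$, which means that
\begin{equation}\label{compat-eq}
\Delta_{S,S'}\nabla_{R,R'}=(\nabla_{A,A'}\otimes\nabla_{B,B'})(\id\otimes\tau\otimes\id)(\Delta_{A,B}\otimes\Delta_{A',B'})
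\end{equation}
whenever $R\sqcup R'=S\sqcup S'$, where $A=R\cap S$, $B=R\cap S'$, $A'=R'\cap S$, and $B'=R'\cap S'$.
\end{definition}

Two special cases of \eqref{compat-eq} are
\begin{equation}\label{split-eq}
\Delta_{S,T}\nabla_{S,T}=\id\qquad\text{and}\qquad\Delta_{S,T}\nabla_{T,S}=\tau.
\end{equation}
We call $\h$ \emph{bicommutative} if $\nabla\tau=\nabla$ and $\tau\Delta=\Delta$.

\begin{definition}
A \emph{Lie bimonoid} is a positive species $\g$ with morphisms $b:\g\cdot\g\to\g$ and $d:\g\to\g\cdot\g$, written $b(x\otimes y)=[x,y]$ and $d(x)=x'\otimes x''$. The \emph{bracket} $b$ is antisymmetric and satisfies the Jacobi identity. The \emph{cobracket} $d$ satisfies the same two identities with the arrows reversed. Finally,
\begin{equation}\label{cocycle-eq}
d[x,y]=[x,y']\otimes y''+y'\otimes[x,y'']+[x',y]\otimes x''+x'\otimes[x'',y].
\end{equation}
We call $\g$ \emph{abelian} if $b=0$ and $d=0$.
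\end{definition}

Both sets of axioms are preserved by reversing all arrows. In $\Vect$, transposition therefore defines the duals $\h^*$ and $\g^*$ of finite-dimensional objects.

\subsection{Free commutative Hopf monoids}

For a positive species $\q$ and a set partition $X$, let $\q(X)=\bigotimes_{B\in X}\q[B]$. Let $\cS(\q)[I]$ be the direct sum of the $\q(X)$ over all partitions $X$ of $I$. This is a bicommutative Hopf monoid. Its product $\nabla^\circ$ is assembled from the isomorphisms $\q(X)\otimes\q(Y)\to\q(X\sqcup Y)$. Its coproduct $\Delta^\circ$ is assembled from their inverses, and is zero on the remaining summands. Write $e$ for the projection of $\cS(\q)$ onto the summand $\q$.

The next lemma is Stover's theorem \cite{Sto} for an arbitrary tensor category. The idempotents in its proof are those of Aguiar and Mahajan; see \cite{AM2}.

\begin{lemma}\label{stover-lem}
Let $\h$ be a bicommutative connected Hopf monoid in a tensor category. There is an idempotent endomorphism $e$ of the species $\h$, given by a universal formula in $\nabla$ and $\Delta$, with the following properties.
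\begin{itemize}
\item[(a)] For $I\neq\varnothing$, a morphism $f$ into $\h[I]$ satisfies $ef=f$ if and only if it is \emph{primitive}, meaning that $\Delta_{S,T}f=0$ whenever $S$ and $T$ are nonempty.
\item[(b)] The image $\q$ of $e$ is positive, and iterated products define an isomorphism of Hopf monoids $\cS(\q)\to\h$ which identifies $e$ with the projection onto $\q$.
\end{itemize}
\end{lemma}

\begin{proof}
For a partition $X$ of a nonempty set $I$, let $\nabla_X$ and $\Delta_X$ be the iterated product and coproduct along the blocks of $X$. By bicommutativity, $E_X=\nabla_X\Delta_X$ does not depend on the order of the blocks. Iterating \eqref{compat-eq} gives $\Delta_X\nabla_X=\id$ and $E_XE_Y=E_{X\wedge Y}$, where $\wedge$ is common refinement. Hence the morphisms
\[e_X=\sum_{Y\leq X}\mu(Y,X)E_Y,\]
where $\mu$ is the M\"obius function of the refinement order, are orthogonal idempotents with $E_X=\sum_{Y\le X}e_Y$ \cite[Section 3.9]{Sta}. Their sum is $E_{\{I\}}=\id$.

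Define $e$ to be $e_{\{I\}}$ on $\h[I]$ and zero on $\h[\varnothing]$. If $X\neq\{I\}$, then $\Delta_Xe=\Delta_XE_Xe=0$. Conversely, if $f$ is primitive then $E_Xf=0$ for $X\neq\{I\}$, so $ef=f$. This proves (a).

The interval below $X$ is the product of the partition lattices of its blocks, so $e_X=\nabla_X(e\otimes\dots\otimes e)\Delta_X$. Since $\Delta_X\nabla_X=\id$, the morphism $\nabla_X$ carries $\q(X)$ isomorphically onto the image of $e_X$. The resulting isomorphism $\cS(\q)\to\h$ preserves products by construction, and coproducts by (a) and \eqref{compat-eq}.
\end{proof}

\subsection{Quadratic species}

A \emph{quadratic species} is a finite-dimensional vector species with a nondegenerate symmetric bilinear form on each $\p[I]$, such that the relabelings are isometries. We give tensor products the product form and make direct sums orthogonal. In this way $\p\cdot\q$ and $\cS(\q)$ are quadratic whenever $\p$ and $\q$ are. If $\rP$ is a finite set species, we give $\K\rP$ the form in which $\rP$ is orthonormal.

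\begin{definition}
A connected Hopf monoid on a quadratic species is \emph{orthogonal} if $\langle1,1\rangle=1$ and each $\nabla_{S,T}$ is adjoint to $\Delta_{S,T}$. A Lie bimonoid on a quadratic species is \emph{orthogonal} if each $b_{S,T}$ is adjoint to $d_{S,T}$.
\end{definition}

For example, $\cS(\q)$ is orthogonal for every positive quadratic species $\q$. The following fact restates the definitions and holds in any characteristic.

\begin{fact}\label{orth-fact}
A connected Hopf monoid is FSD with respect to $\rP$ if and only if it is orthogonal for the form of $\K\rP$. A symmetric form makes a finite-dimensional connected Hopf monoid, or Lie bimonoid, orthogonal if and only if $x\mapsto\langle x,\cdot\rangle$ is an isomorphism onto its dual.
\end{fact}

A quadratic species is determined by the quadratic $S_n$-modules $\p[n]$, which can be prescribed arbitrarily. We need three properties of such modules.

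\begin{lemma}\label{witt-lem}
Let $V$, $V'$, and $W$ be quadratic $S_n$-modules.
\begin{itemize}
\item[(a)] If $V\oplus W$ and $V'\oplus W$ are isometric, then so are $V$ and $V'$.
\item[(b)] Suppose $V\cong V'$ as modules. They are isometric if $\K$ is algebraically closed. They are also isometric if every positive integer is a square in $\K$ and both arise by extending scalars from positive definite quadratic modules over $\QQ$.
\item[(c)] If $\K$ is not formally real, then $V$ is isometric to an orthogonal summand of a direct sum of copies of $\K S_n$, where the group elements are orthonormal.
\end{itemize}
\end{lemma}

\begin{proof}
Each simple module $S^\lambda$ is absolutely simple and defined over $\QQ$. Fix a positive definite invariant rational form on it. Then $V$ is an orthogonal sum $\bigoplus_\lambda S^\lambda\otimes M_\lambda$ for certain quadratic spaces $M_\lambda$. The isometry class of $V$ determines those of the $M_\lambda$, and conversely. Part (a) thus follows from Witt's cancellation theorem \cite[Chapter I]{Lam}. Part (b) follows by diagonalizing each $M_\lambda$.

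In (c), the element $-1$ is a sum of squares. So is every $t\in\K$, since $4t=(t+1)^2-(t-1)^2$. Each multiplicity space of $(\K S_n)^{\oplus N}$ contains a form $c(z_1^2+\dots+z_N^2)$ with $c\neq0$ independent of $N$. A diagonal form with entries $t_1,\dots,t_r$ embeds in this one for large $N$: write each $t_i/c$ as a sum of squares, using disjoint sets of coordinates.
\end{proof}

For $n\geq 1$ and a positive quadratic species $\q$, there is an orthogonal decomposition
\begin{equation}\label{tri-eq}
\cS(\q)[n]=\q[n]\oplus\bigoplus_{|X|\geq2}\q(X),
\end{equation}
in which the last sum depends only on $\q[1],\dots,\q[n-1]$. By Lemma \ref{witt-lem}(a) and induction, the isometry class of $\cS(\q)$ determines that of $\q$.

\begin{definition}
Let $\rP$ be a finite set species with $|\rP[\varnothing]|=1$. If there is a positive quadratic species $\q$ such that $\cS(\q)$ is isometric to $\K\rP$, then we call $\q$ the \emph{logarithm} of $\rP$ and denote it by $\Log\rP$.
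\end{definition}

To compute $\Log\rP$, embed the last sum in \eqref{tri-eq} isometrically in $\K\rP[n]$ and let $\q[n]$ be the orthogonal complement. The logarithm exists exactly when this is possible for every $n$. By Lemma \ref{witt-lem}(a), the choice of embeddings does not matter.

\section{Self-duality and sums of squares}\label{squares-sect}

This section proves Theorems A and B. In Sections \ref{real-sect} and \ref{graph-sect} the characteristic of $\K$ is arbitrary.

\subsection{Commutativity}\label{real-sect}

\begin{proposition}\label{comm-prop}
Suppose $\h$ is FSD with respect to $\rP$. If $x\in\rP[S]$ and $y\in\rP[T]$ for disjoint sets $S$ and $T$, then
\begin{equation}\label{norm-eq}
\langle xy,xy\rangle=1\qquad\text{and}\qquad\langle xy-yx,\ xy-yx\rangle=0.
\end{equation}
Consequently $\h$ is bicommutative if its structure constants lie in a subring of $\K$ in which no nonempty sum of nonzero squares vanishes.
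\end{proposition}

\begin{proof}
By adjointness and \eqref{split-eq}, both $\langle xy,xy\rangle$ and $\langle xy,yx\rangle$ equal $\langle x\otimes y,x\otimes y\rangle=1$. Likewise $\langle yx,yx\rangle=1$, and \eqref{norm-eq} follows. Its second equation says that the squares of the coefficients of $xy-yx$ sum to zero. Under the stated hypothesis this forces $xy=yx$. Cocommutativity follows by taking adjoints.
\end{proof}

\subsection{Weighted complete graphs}\label{graph-sect}

Let $D$ be a finite set of colors. For each $u,v\in D$, let $C_{u,v}$ be a finite set of labels. Suppose $c\mapsto\bar c$ is an involution of the disjoint union of these sets which takes $C_{u,v}$ to $C_{v,u}$. Let $a$ and $a'$ be $\K$-valued functions on the labels such that
\begin{equation}\label{weight-eq}
\sum_{c\in C_{u,v}}a(c)a'(c)=\sum_{c\in C_{u,v}}a(c)a'(\bar c)=1\qquad\text{for all }u,v\in D.
\end{equation}
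An element $\gamma$ of $\rG[I]$ consists of a coloring $f:I\to D$ together with a label $\gamma(i,j)\in C_{f(i),f(j)}$ for each ordered pair of distinct $i,j\in I$, such that $\gamma(j,i)=\overline{\gamma(i,j)}$. For disjoint $S,T\subset I$, put
\[a_{S,T}(\gamma)=\prod_{(i,j)\in S\times T}a(\gamma(i,j)),\]
and define $a'_{S,T}(\gamma)$ in the same way.

\begin{proposition}\label{graph-prop}
The species $\K\rG$ is a connected Hopf monoid under
\[
\nabla_{S,T}(\gamma_S\otimes\gamma_T)=\sum_{\gamma|_S=\gamma_S,\ \gamma|_T=\gamma_T}a_{S,T}(\gamma)\,\gamma
\qquad\text{and}\qquad
\Delta_{S,T}(\gamma)=a'_{S,T}(\gamma)\,\gamma|_S\otimes\gamma|_T.
\]
Its dual is obtained by exchanging $a$ and $a'$. If $a=a'$, then it is FSD with respect to $\rG$.
\end{proposition}

\begin{proof}
Associativity and coassociativity follow from the identity $a_{R\sqcup S,T}\,a_{R,S}=a_{R,S\sqcup T}\,a_{S,T}$ and its analogue for $a'$. The only other point that is not immediate is \eqref{compat-eq}. Apply both of its sides to $\gamma_R\otimes\gamma_{R'}$ and take the coefficient of $\gamma_S\otimes\gamma_{S'}$. Both coefficients vanish unless these four structures agree on the overlaps $A$, $B$, $A'$, $B'$. If they do agree, then the right side gives
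\begin{equation}\label{four-eq}
a'_{A,B}(\gamma_R)\,a'_{A',B'}(\gamma_{R'})\,a_{A,A'}(\gamma_S)\,a_{B,B'}(\gamma_{S'}).
\end{equation}
The left side gives the sum of $a_{R,R'}(\gamma)\,a'_{S,S'}(\gamma)$ over all common extensions $\gamma$. An extension is a free choice of labels on the pairs in $A\times B'$ and in $B\times A'$. The sum therefore factors as \eqref{four-eq} times one factor for each such pair. A pair in $A\times B'$ contributes the first sum in \eqref{weight-eq}, and a pair in $B\times A'$ contributes the second. All these factors equal $1$.
\end{proof}

\begin{theorem}\label{real-thm}
All FSD Hopf monoids over $\K$ are bicommutative if and only if $\K$ is formally real.
\end{theorem}

\begin{proof}
Proposition \ref{comm-prop} gives one direction. For the other, suppose $t_1^2+\dots+t_m^2=0$ with $t_1\neq0$. Take a single color and the labels $0,\pm1,\dots,\pm m$, with $\bar c=-c$. Define $a=a'$ by $a(0)=1$, $a(k)=t_k$, and $a(-k)=0$ for $k>0$. Then \eqref{weight-eq} holds, so $\K\rG$ is FSD. The commutator of two vertices has coefficients $a(c)-a(\bar c)$, and $a(1)\neq a(-1)$.
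\end{proof}

Example \ref{intro-ex} is the case $(t_1,t_2)=(1,\sqrt{-1})$. The same construction shows that being FSD is stronger than being self-dual and having a basis, over any field.

\begin{proposition}\label{pentagon-prop}
There is a self-dual connected Hopf monoid $\h$ with a finite basis such that no isomorphism $\h\to\h^*$ is symmetric. In particular, $\h$ is not FSD.
\end{proposition}

\begin{proof}
Let $D=\ZZ/5\ZZ$. Give $C_{u,u}$ a single label, with $a=a'=1$. For $u\neq v$, let $C_{u,v}=\{+,-\}$, with the involution reversing signs. Define the values on $(+,-)$ by
\[
a=(1,0),\ a'=(1,1)\ \text{ if }u-v=\pm1,\qquad a=(1,1),\ a'=(1,0)\ \text{ if }u-v=\pm2.
\]
Then \eqref{weight-eq} holds. Multiplying all colors by $2$ exchanges $a$ and $a'$, so $\h=\K\rG$ is self-dual.

Identify the components of $\h$ on singletons with $\K^D$. Two vectors $x,y\in\K^D$, placed on different singletons, commute exactly when $x_uy_v=0$ for all $u-v=\pm1$. The codimension of the space of vectors commuting with $x\neq0$ is therefore the number of vertices of the $5$-cycle that are adjacent to the support of $x$. This number is $2$ if the support is a single point, and at least $3$ otherwise. The same holds in $\h^*$, with $\pm2$ in place of $\pm1$.

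It follows that any isomorphism $\h\to\h^*$ sends the basis vector of color $u$ to a multiple of the dual basis vector of color $\pi(u)$, where $\pi$ is a permutation of $D$ with $\pi(u+1)-\pi(u)=\pm2$. The sign is constant because $\pi$ is injective. Hence $\pi^2(u)=-u+c$ for some $c$. A symmetric isomorphism would have $\pi^2=\id$, which is impossible.
\end{proof}

\subsection{Integer structure constants}

We return to characteristic zero. For a set species $\rQ$ with $\rQ[\varnothing]=\varnothing$, let $\cS(\rQ)$ be the natural basis of $\cS(\K\rQ)$. It consists of the set partitions whose blocks are labeled by elements of $\rQ$.

\begin{theorem}\label{int-thm}
Let $R$ be a subring of $\K$, such as $\ZZ$, in which every solution of $t_1^2+\dots+t_m^2=1$ has only one nonzero term. Suppose $\h$ is FSD with respect to $\rP$, with structure constants in $R$. Then $\h$ is SSD with respect to a basis $\rP'$ obtained from $\rP$ by changing signs. There is a subspecies $\rQ\subset\rP$ and an isomorphism $\cS(\K\rQ)\to\h$ taking $\cS(\rQ)$ to $\rP'$. If the constants are nonnegative integers, then $\rP'=\rP$.
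\end{theorem}

\begin{proof}
By the first equation in \eqref{norm-eq}, the product of two basis elements is a basis element up to sign. A vanishing sum of nonzero squares in $R$ would give a forbidden solution after adding $1^2$. So $\h$ is bicommutative by Proposition \ref{comm-prop}.

For $I\neq\varnothing$, let $\rQ[I]$ consist of the elements of $\rP[I]$ that are not of the form $\pm xy$ for basis elements $x,y\neq1$. By adjointness, the primitive elements of $\h[I]$ form the orthogonal complement of all such products. This complement is $\K\rQ[I]$. Lemma \ref{stover-lem} now gives an isomorphism $\cS(\K\rQ)\to\h$. The image $\rP'$ of $\cS(\rQ)$ is a basis closed under products, and its elements lie in $\pm\rP$. It is therefore orthonormal, so $\h$ is SSD with respect to $\rP'$. No signs occur if the constants are nonnegative integers.
\end{proof}

Splitting $\rQ$ into orbits gives an analogue of Zelevinsky's factorization theorem. For a subgroup $H$ of $S_n$ with $n\geq1$, let $\rQ_H$ be the set species concentrated in degree $n$ with $\rQ_H[n]=S_n/H$.

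\begin{corollary}
An FSD Hopf monoid with nonnegative integer structure constants is, together with its basis, a Cauchy product of Hopf monoids $\cS(\K\rQ_H)$, with finitely many factors for each $n$. The subgroups $H$ are unique up to order and conjugacy, and every such product occurs.
\end{corollary}

\begin{proof}
The species $\rQ$ is determined by $\h$ and its basis, and $\cS$ turns direct sums into Cauchy products.
\end{proof}

\begin{example}
Integrality cannot be weakened to rationality, even when the constants are nonnegative. In Proposition \ref{graph-prop}, take one color, the labels $\pm1,\pm2$ with $\bar c=-c$, and $a=a'=\frac12$. The resulting Hopf monoid is FSD with nonnegative constants in $\ZZ[\frac12]$. The transposition has trace $0$ on $\K\rG[2]$ and fixes the line spanned by the products, so it has trace $-1$ on the primitive elements. These elements thus have no basis permuted by $S_2$. By Theorem \ref{int-thm}, the Hopf monoid is not SSD in any basis.
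\end{example}

\section{Structure of connected Hopf monoids}\label{structure-sect}

This section proves Theorem C. We compare the natural operations on connected Hopf monoids with those on Lie bimonoids, and then adjust the comparison so that it respects duality.

\subsection{Poisson brackets}

Let $\g$ be a Lie bimonoid in a tensor category. Using the product $\nabla^\circ$ and coproduct $\Delta^\circ$ of $\cS(\g)$, define
\begin{equation}\label{poisson-eq}
\beta^\circ(x\otimes y)=[ex_{(1)},ey_{(1)}]\,x_{(2)}y_{(2)}
\qquad\text{and}\qquad
\delta^\circ(x)=(ex_{(1)})'x_{(2)}\otimes(ex_{(1)})''x_{(3)}.
\end{equation}
Thus $\beta^\circ$ extends $b$ to $\cS(\g)$ by the Leibniz rule in each argument. The formula for $\delta^\circ$ is the formula for $\beta^\circ$ with the arrows reversed.

\begin{lemma}\label{poisson-lem}
Let $\h$ be a bicommutative connected Hopf monoid in a tensor category, with morphisms $\beta:\h\cdot\h\to\h$ and $\delta:\h\to\h\cdot\h$. Write $\{x,y\}=\beta(x\otimes y)$, and on $\h\cdot\h$ set
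\begin{equation}\label{tensorbracket-eq}
\{x\otimes u,\ y\otimes v\}=\{x,y\}\otimes uv+xy\otimes\{u,v\}.
\end{equation}
Assume the following conditions.
\begin{itemize}
\item[(i)] $\beta$ is antisymmetric, satisfies the Jacobi identity, and has $\{x,yz\}=\{x,y\}z+y\{x,z\}$.
\item[(ii)] $\Delta\{x,y\}=\{\Delta x,\Delta y\}$.
\item[(iii)] $\delta$ satisfies (i) and (ii) with the arrows reversed.
\item[(iv)] $\delta\{x,y\}=\{\delta x,\Delta y\}+\{\Delta x,\delta y\}$.
\end{itemize}
Then the image $\q$ of $e$ is a Lie bimonoid under $b=e\beta(e\otimes e)$ and $d=(e\otimes e)\delta e$. The isomorphism $\cS(\q)\to\h$ takes $\beta^\circ$ to $\beta$ and $\delta^\circ$ to $\delta$.
\end{lemma}

\begin{proof}
Identify $\h$ with $\cS(\q)$ by Lemma \ref{stover-lem}. The Leibniz rule gives $\{x,1\}=0$. For $x,y$ in $\q$, condition (ii) then reads $\Delta\{x,y\}=\{x,y\}\otimes1+1\otimes\{x,y\}$. So $\beta$ restricts to a Lie bracket $b$ on $\q$, and $\beta=\beta^\circ$ by the Leibniz rule.

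The same argument in the opposite category shows that $d$ is a Lie cobracket and that $\delta=\delta^\circ$. In particular $\delta$ restricts to $d$ on $\q$. For $x,y$ in $\q$, condition (iv) is now exactly \eqref{cocycle-eq}.
\end{proof}

\subsection{Universal operations}

Here a \emph{prop} is a strict symmetric monoidal $\K$-linear category whose objects are the words $(S_1,\dots,S_k)$ in nonempty finite sets, with concatenation as tensor product. A morphism of props is a strict symmetric monoidal linear functor that fixes each object. The word above has \emph{length} $k$ and \emph{weight} $|S_1|+\dots+|S_k|$. Every prop $\cA$ embeds fully faithfully in a tensor category $\cA^+$, obtained by adjoining finite direct sums and images of idempotents. A linear symmetric monoidal functor from $\cA$ to a tensor category extends to $\cA^+$, uniquely up to isomorphism.

Let $\cH$ be the prop generated by relabelings and by morphisms $\nabla_{S,T}$ and $\Delta_{S,T}$, subject to the axioms of a connected Hopf monoid. The empty word plays the role of $\h[\varnothing]$. Let $\cL$ be the prop generated by relabelings and by morphisms $b_{S,T}$ and $d_{S,T}$, subject to the axioms of a Lie bimonoid. The category of connected Hopf monoids in any tensor category is equivalent to that of linear symmetric monoidal functors from $\cH$ to it. The same holds for Lie bimonoids and $\cL$. We write $\h$ and $\g$ for the tautological objects over $\cH^+$ and $\cL^+$.

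All generators preserve weight. Each morphism is a linear combination of composites of \emph{elementary} morphisms, by which we mean permutations of letters and generators tensored with identities. The prop $\cL$ is graded by the total number of brackets and cobrackets. In $\cH$, set
\[\beta=\nabla-\nabla\tau\qquad\text{and}\qquad\delta=\Delta-\tau\Delta.\]
Let $F^j\cH$ be spanned by the composites of elementary morphisms with at least $j$ morphisms of the form $\id\otimes\beta_{S,T}\otimes\id$ or $\id\otimes\delta_{S,T}\otimes\id$. This filtration is compatible with composition and tensor products, so there is an associated graded prop $\gr\cH$. It is generated by the classes of the relabelings, $\nabla$, and $\Delta$ in degree $0$, and by those of $\beta$ and $\delta$ in degree $1$.

\begin{lemma}\label{finite-lem}
In weight $n\geq1$, the prop $\cL$ vanishes in degrees greater than $2n$, and $F^{n^2}\cH=0$.
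\end{lemma}

\begin{proof}
By \eqref{cocycle-eq} and induction on the number of brackets, a cobracket applied to an iterated bracket is a sum of terms in which one cobracket is applied first and only brackets follow. Hence each morphism of $\cL$ is a combination of composites of the same degree in which all cobrackets precede all brackets. (This normal form is standard; see \cite[Section 1.3]{EG}.) Words of weight $n$ have length at most $n$, so such a composite has fewer than $n$ cobrackets and fewer than $n$ brackets.

For $\cH$, let $T_k$ be the span of the morphisms of weight $n$ that factor through a word of length at least $k$. Then $T_1$ contains all morphisms of weight $n$, and $T_{n+1}=0$. We claim that every morphism in $F^k\cH$ whose source $w$ has weight $n$ and length $k$ lies in $T_{k+1}$. The claim implies that $F^n\cH\circ T_k\subset T_{k+1}$ for $k\leq n$, and the lemma follows.

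Represent the letters of $w$ by variables $x_1,\dots,x_k$, and compute modulo $T_{k+1}$. A nontrivial coproduct of some $x_i$ gives a morphism in $T_{k+1}$, so we may treat the variables as primitive. Call an iterated commutator of relabeled variables a \emph{Lie monomial}. Lie monomials are then primitive as well. Let $M_j$ be spanned by the morphisms
\[x_1\otimes\dots\otimes x_k\mapsto u_1\otimes\dots\otimes u_r\]
in which each $u_i$ is a product of Lie monomials, each variable is used once, and at least $j$ commutators occur in all.

The coproduct of a product of primitive elements is the sum of the tensor products of complementary subproducts. It follows that elementary morphisms preserve $M_j$ and that $\delta$ annihilates $M_j$, modulo $T_{k+1}$. By the Leibniz rule, the commutator of two products of Lie monomials is a sum of such products containing one more commutator. So $\beta$ takes $M_j$ into $M_{j+1}$. Now $\id_w\in M_0$, while $M_k=0$ because $k$ variables allow at most $k-1$ commutators. This proves the claim.
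\end{proof}

\begin{lemma}\label{gr-lem}
Over $(\gr\cH)^+$, the classes of $\nabla$, $\Delta$, $\beta$, and $\delta$ satisfy the hypotheses of Lemma \ref{poisson-lem}.
\end{lemma}

\begin{proof}
The classes of $\nabla$ and $\Delta$ are bicommutative by the definition of $F^1\cH$. Condition (i) holds in $\cH$ itself, as $\beta$ is the commutator of an associative product. Write $[\ ,\ ]$ for the commutator in $\h\cdot\h$. Comparing with \eqref{tensorbracket-eq}, we have
\[[x\otimes u,\ y\otimes v]=\{x\otimes u,\ y\otimes v\}-\{x,y\}\otimes\{u,v\}.\]
Since $\Delta$ is multiplicative, $\Delta\{x,y\}=[\Delta x,\Delta y]$, which gives (ii) modulo $F^2\cH$. Reversing arrows gives (iii). Finally,
\[
\delta\{x,y\}=[\Delta x,\Delta y]-[\tau\Delta x,\tau\Delta y]=[\delta x,\Delta y]+[\Delta x,\delta y]-[\delta x,\delta y],
\]
which gives (iv) modulo $F^3\cH$.
\end{proof}

We need one more prop. For a word $w=(S_1,\dots,S_k)$, put $\cS(\g)(w)=\cS(\g)[S_1]\otimes\dots\otimes\cS(\g)[S_k]$. Let $\cB$ be the graded prop whose morphisms $w\to w'$ are the morphisms $\cS(\g)(w)\to\cS(\g)(w')$ in $\cL^+$.

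\begin{lemma}\label{B-lem}
The prop $\cB$ is generated by the relabelings of $\cS(\g)$ and the components of $\nabla^\circ$, $\Delta^\circ$, $\beta^\circ$, and $\delta^\circ$. Its embedding in $\cL^+$ extends to an equivalence $\cB^+\to\cL^+$.
\end{lemma}

\begin{proof}
Each $\g[S]$ is the summand of $\cS(\g)[S]$ cut out by $e$, which gives the second statement. It also lets us view the morphisms of $\cL$ as morphisms of $\cB$.

Let $\cB'$ be the subprop with the stated generators. It contains $e$ by Lemma \ref{stover-lem}. It therefore contains $b=e\beta^\circ(e\otimes e)$ and $d=(e\otimes e)\delta^\circ e$, and hence every morphism of $\cL$. It also contains the inclusion $\nabla^\circ_X(e\otimes\dots\otimes e)$ and the projection $(e\otimes\dots\otimes e)\Delta^\circ_X$ of each summand $\g(X)$ of $\cS(\g)[I]$. A morphism of $\cB$ is a matrix with entries in $\cL$ with respect to these summands, so $\cB'=\cB$.
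\end{proof}

\subsection{Quantization and duality}

We use the following theorem of Etingof and Kazhdan \cite{EK1,EK2}, in the form given in \cite[Section 1.4]{EG}. It concerns the generic Lie bialgebra $\mathfrak a$, with bracket $b$ and cobracket $d$, and its symmetric algebra $\Sym(\mathfrak a)$. As before, $e$ is the projection onto $\mathfrak a$.

\begin{theorem}[Etingof and Kazhdan]\label{EK-thm}
There are formal series $\sum_{j\geq0}\nabla^{(j)}$ and $\sum_{j\geq0}\Delta^{(j)}$ of operations on $\Sym(\mathfrak a)$ with the following properties.
\begin{itemize}
\item[(a)] Each component of $\nabla^{(j)}$ or $\Delta^{(j)}$, between tensor products of symmetric powers of $\mathfrak a$, is a linear combination of composites of permutations with a total of $j$ brackets and cobrackets.
\item[(b)] With the usual unit and counit, the two series satisfy the bialgebra axioms degree by degree, as a formal consequence of the Lie bialgebra axioms.
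\item[(c)] $\nabla^{(0)}$ and $\Delta^{(0)}$ are the usual product and coproduct of $\Sym(\mathfrak a)$.
\item[(d)] $e(\nabla^{(1)}-\nabla^{(1)}\tau)(e\otimes e)=b$ and $(e\otimes e)(\Delta^{(1)}-\tau\Delta^{(1)})e=d$.
\end{itemize}
\end{theorem}

Other normalizations in (d) amount to rescaling $b$ and $d$. Apply the theorem to the tautological Lie bimonoid $\g$, viewed as a Lie bialgebra among species in $\cL^+$. Its symmetric algebra is $\cS(\g)$, and both series terminate in each weight by Lemma \ref{finite-lem}. They make $\cS(\g)$ a connected Hopf monoid. Equivalently, they define a morphism of props
\[\Phi:\cH\to\cB\]
taking relabelings to relabelings. By (c), the morphisms $\Phi(\beta)$ and $\Phi(\delta)$ have no terms of degree $0$. So $\Phi$ takes $F^j\cH$ into degrees at least $j$, and induces a morphism $\gr\Phi:\gr\cH\to\cB$.

\begin{proposition}\label{iso-prop}
Both $\Phi$ and $\gr\Phi$ are isomorphisms. The latter takes the classes of $\nabla$, $\Delta$, $\beta$, $\delta$ to $\nabla^\circ$, $\Delta^\circ$, $\beta^\circ$, $\delta^\circ$.
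\end{proposition}

\begin{proof}
The images of $\nabla$ and $\Delta$ under $\gr\Phi$ are given by Theorem \ref{EK-thm}(c). By Lemma \ref{gr-lem}, the images of $\beta$ and $\delta$ satisfy the hypotheses of Lemma \ref{poisson-lem} on $\cS(\g)$. By Theorem \ref{EK-thm}(d), the Lie bimonoid produced by that lemma is $\g$ itself. So these images are $\beta^\circ$ and $\delta^\circ$, and $\gr\Phi$ is surjective by Lemma \ref{B-lem}.

Now apply Lemma \ref{poisson-lem} over $(\gr\cH)^+$. It gives a Lie bimonoid $\q$, hence a functor $\cL^+\to(\gr\cH)^+$ taking $\g$ to $\q$. Restricting this functor to $\cB$ and conjugating by the isomorphism $\cS(\q)\to\h$ gives a morphism of props $\rho:\cB\to\gr\cH$. It preserves relabelings and takes $\nabla^\circ$, $\Delta^\circ$, $\beta^\circ$, $\delta^\circ$ to the classes of $\nabla$, $\Delta$, $\beta$, $\delta$. Thus $\rho\circ\gr\Phi$ fixes the generators of $\gr\cH$, and $\gr\Phi$ is injective.

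By Lemma \ref{finite-lem}, both filtrations are finite on each space of morphisms. Therefore $\Phi$ is bijective too.
\end{proof}

Reversing arrows defines a contravariant involution $\dagger$ on each of $\cH$ and $\cL$. It fixes objects, preserves tensor products, and inverts permutations and relabelings. It exchanges $\nabla_{S,T}$ with $\Delta_{S,T}$, and $b_{S,T}$ with $d_{S,T}$. We extend $\dagger$ to $\cB$ by transposing matrices and applying $\dagger$ to their entries. Then
\begin{equation}\label{dagger-eq}
\beta^\dagger=\delta,\qquad(\nabla^\circ)^\dagger=\Delta^\circ,\qquad(\beta^\circ)^\dagger=\delta^\circ,
\end{equation}
and $\dagger$ preserves the filtration of $\cH$ and the grading of $\cB$.

\begin{proposition}\label{dagger-prop}
There is a filtered isomorphism of props $\Psi:\cH\to\cB$ which takes relabelings to relabelings, has $\gr\Psi=\gr\Phi$, and satisfies $\Psi(f^\dagger)=\Psi(f)^\dagger$ for all $f$.
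\end{proposition}

\begin{proof}
For a morphism $\Theta$ between two of our props, define $\Theta^\dagger(f)=\Theta(f^\dagger)^\dagger$. This is again a morphism of props, and the operation preserves composition. Let
\[\theta=\Phi^\dagger\circ\Phi^{-1}.\]
This is an automorphism of $\cB$ which fixes the relabelings, and $\theta^\dagger=\Phi\circ(\Phi^\dagger)^{-1}=\theta^{-1}$. By Proposition \ref{iso-prop} and \eqref{dagger-eq}, the morphisms $\gr\Phi^\dagger$ and $\gr\Phi$ agree on generators. Hence $\theta-\id$ strictly raises degrees, and is nilpotent on each space of morphisms. For $t\in\QQ$ we may therefore define
\[\theta^t=\sum_{j\geq0}\binom tj(\theta-\id)^j.\]
On each space of morphisms this is a polynomial in $t$, equal to the usual power when $t\in\ZZ$. The identities
\[
\theta^t(f\circ g)=\theta^t(f)\circ\theta^t(g),\qquad
\theta^t(f\otimes g)=\theta^t(f)\otimes\theta^t(g),\qquad
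\theta^s\theta^t=\theta^{s+t},\qquad
(\theta^t)^\dagger=\theta^{-t}
\]
hold for integer exponents, so they hold for all rational exponents. Also $\theta^t$ fixes everything that $\theta$ fixes. Thus $\theta^{1/2}$ is an automorphism of $\cB$ that fixes the relabelings and induces the identity on the associated graded prop. The isomorphism $\Psi=\theta^{1/2}\circ\Phi$ satisfies
\[\Psi^\dagger=\theta^{-1/2}\circ\Phi^\dagger=\theta^{-1/2}\circ\theta\circ\Phi=\Psi.\qedhere\]
\end{proof}

From now on all species take values in $\Vect$, and $\g$ and $\h$ no longer denote the tautological objects. A Lie bimonoid $\g$ determines a functor $\cL^+\to\Vect$. Restricting it to $\cB$ and composing with $\Psi$ gives a connected Hopf monoid, which we call $\cU(\g)$.

\begin{theorem}\label{U-thm}
The functor $\cU$ is an equivalence from Lie bimonoids to connected Hopf monoids. It has the following properties.
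\begin{itemize}
\item[(a)] As a species $\cU(\g)=\cS(\g)$, and $\cU(f)=\cS(f)$ for each morphism $f$.
\item[(b)] If $\g$ is finite-dimensional, then $\cU(\g^*)=\cU(\g)^*$ under the standard identification of $\cS(\g^*)$ with $\cS(\g)^*$.
\item[(c)] If $\g$ is abelian, then $\cU(\g)$ is the free commutative Hopf monoid $\cS(\g)$. Conversely, if $\cU(\g)$ is bicommutative, then $\g$ is abelian.
\end{itemize}
\end{theorem}

\begin{proof}
By Lemma \ref{B-lem} and Proposition \ref{dagger-prop}, the categories of linear symmetric monoidal functors to $\Vect$ from $\cL$, $\cB$, and $\cH$ are equivalent. This gives the first assertion, and (a) holds by construction.

For each morphism $f$ of $\cL$, the action of $f^\dagger$ on $\g^*$ is the transpose of the action of $f$ on $\g$, since this is true for the generators. The same then holds for morphisms of $\cB$. As $\Psi(\nabla)^\dagger=\Psi(\Delta)$, part (b) follows.

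Morphisms of positive degree act as zero on an abelian Lie bimonoid. The terms of degree $0$ in $\Psi(\nabla)$ and $\Psi(\Delta)$ are $\nabla^\circ$ and $\Delta^\circ$, which proves the first half of (c). If $\cU(\g)$ is bicommutative, then by Lemma \ref{stover-lem} it is isomorphic to $\cU(\q)$ for an abelian $\q$. Hence $\g\cong\q$.
\end{proof}

\section{Classification of freely self-dual Hopf monoids}\label{class-sect}

We now prove Theorems D, E, and F. Throughout, $\rP$ denotes a finite set species with $|\rP[\varnothing]|=1$.

\subsection{The main theorem}

\begin{proposition}\label{orth-prop}
If $\g$ is an orthogonal Lie bimonoid, then $\cU(\g)$ is orthogonal for the form of $\cS(\g)$. Up to isometric isomorphism on both sides, this is a bijection from orthogonal Lie bimonoids to orthogonal Hopf monoids.
\end{proposition}

\begin{proof}
By Theorem \ref{U-thm}, every finite-dimensional connected Hopf monoid is isomorphic to $\cU(\g)$ for a finite-dimensional $\g$. Since $\cU$ is fully faithful and $\cU(\g)^*=\cU(\g^*)$, the isomorphisms $\cU(\g)\to\cU(\g)^*$ are exactly the maps $\cS(\varphi)$ for isomorphisms of Lie bimonoids $\varphi:\g\to\g^*$.

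The bilinear form of $\cS(\varphi)$ makes distinct summands $\g(X)$ orthogonal, and on each of them it is the tensor product of the forms given by $\varphi$. So it is symmetric if and only if $\varphi$ is symmetric. By Fact \ref{orth-fact}, the forms making $\cU(\g)$ orthogonal are therefore precisely those induced by forms making $\g$ orthogonal.

Finally, every isomorphism $\cU(\g)\to\cU(\g')$ equals $\cS(f)$ for an isomorphism $f:\g\to\g'$. It is an isometry if and only if $f$ is.
\end{proof}

By an \emph{FSD structure on $\rP$} we mean a connected Hopf monoid structure on $\K\rP$ that is FSD with respect to $\rP$.

\begin{theorem}\label{main-thm}
There is an FSD structure on $\rP$ if and only if $\Log\rP$ exists. In that case the following statements hold, with structures taken up to isometric isomorphism.
\begin{itemize}
\item[(a)] The functor $\cU$ induces a bijection from orthogonal Lie bimonoid structures on $\Log\rP$ to FSD structures on $\rP$.
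\item[(b)] There is exactly one commutative FSD structure on $\rP$, namely $\cS(\Log\rP)$.
\item[(c)] If $\K$ is formally real, then there is no other FSD structure on $\rP$.
\end{itemize}
In particular, a connected Hopf monoid is FSD if and only if it is isomorphic to $\cU(\g)$ for an orthogonal Lie bimonoid $\g$ whose underlying quadratic species is the logarithm of some $\rP$.
\end{theorem}

\begin{proof}
By Fact \ref{orth-fact}, the FSD structures on $\rP$ correspond to the orthogonal Hopf monoids whose underlying quadratic species is isometric to $\K\rP$. By Proposition \ref{orth-prop}, these correspond to the orthogonal Lie bimonoids $\g$ for which $\cS(\g)$ is isometric to $\K\rP$. This last condition says that $\Log\rP$ exists and is isometric to $\g$. The abelian structure on any positive quadratic species is orthogonal, so the first assertion and (a) follow.

A commutative orthogonal Hopf monoid is also cocommutative, by adjointness. Part (b) thus follows from Theorem \ref{U-thm}(c). Part (c) follows from (b) and Proposition \ref{comm-prop}.
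\end{proof}

\subsection{Dependence on the field}

Write $\ch\p$ for the sum over $n$ of the Frobenius characteristics of the modules $\p[n]$. Let $p_k[\,\cdot\,]$ denote plethysm by the $k$th power sum, and let $\mu(k)$ be the classical M\"obius function.

\begin{theorem}\label{sqrt-thm}
Every bicommutative connected Hopf monoid with a finite basis is FSD if and only if every positive integer is a square in $\K$. Over such a field, the following are equivalent.
\begin{itemize}
\item[(a)] There is an FSD structure on $\rP$.
\item[(b)] The species $\K\rP$ admits a connected Hopf monoid structure.
\item[(c)] The series $\sum_{k\geq1}\frac{\mu(k)}{k}\log p_k[\ch\K\rP]$ is a nonnegative integer combination of Schur functions.
\end{itemize}
\end{theorem}

\begin{proof}
Suppose every positive integer is a square, and that $\K\rP\cong\cS(\q)$ as species for some positive $\q$. Each module $\q[n]$ is defined over $\QQ$, so we may equip $\q$ with forms that come from positive definite rational ones. By Lemma \ref{witt-lem}(b), $\cS(\q)$ is then isometric to $\K\rP$. So $\q=\Log\rP$, and the Hopf monoid $\cS(\q)$ is FSD. By Lemma \ref{stover-lem}, this shows that every bicommutative connected Hopf monoid with a finite basis is FSD.

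It also shows that (a) holds exactly when $\K\rP\cong\cS(\q)$ as species for some positive $\q$. By Theorem \ref{U-thm}, this condition is equivalent to (b). It is equivalent to (c) by inverting the standard formula $\ch\cS(\q)=\exp\sum_{k\geq1}\frac1kp_k[\ch\q]$.

For the converse, consider the Hopf monoid of linear orders, whose component in degree $n$ is the regular representation of $S_n$. By Theorem \ref{U-thm}, it is isomorphic as a species to some $\cS(\q)$. This $\cS(\q)$ is bicommutative and has a finite basis. Suppose it is FSD with respect to $\rP$. As $\K\rP[n]$ is the regular representation, $\rP[n]$ is a single orbit of size $n!$. Let $x_i$ be the element of $\rP[\{i\}]$. By commutativity, $x_1\cdots x_n$ is $S_n$-invariant, so it equals $c\sum_{z\in\rP[n]}z$ for some $c\in\K$. By \eqref{split-eq} its inner product with itself is $1$, which gives $c^2n!=1$. Thus $n!$ is a square for every $n$, and hence so is $n=n!/(n-1)!$.
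\end{proof}

In particular, a finite basis suffices in problem (1) over both $\RR$ and $\CC$. Combining Theorems \ref{real-thm} and \ref{sqrt-thm} identifies the fields over which the simplest conceivable classification is correct.

\begin{corollary}
The FSD Hopf monoids over $\K$ are exactly the bicommutative connected Hopf monoids with a finite basis if and only if $\K$ is formally real and every positive integer is a square in $\K$.
\end{corollary}

At the other extreme, Fact \ref{orth-fact} and Lemma \ref{witt-lem}(b) give the following criterion. By Proposition \ref{pentagon-prop}, the word ``symmetric'' cannot be omitted from it.

\begin{corollary}
If $\K$ is algebraically closed, then a connected Hopf monoid $\h$ is FSD if and only if it has a finite basis and admits a symmetric isomorphism $\h\to\h^*$.
\end{corollary}

Finally we prove Theorem F. Recall that the Cauchy product of two connected Hopf monoids is a connected Hopf monoid, whose dual, in the finite-dimensional case, is the Cauchy product of the duals.

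\begin{theorem}\label{factor-thm}
Suppose $\K$ is not formally real, and let $\h$ be any finite-dimensional connected Hopf monoid. There is a positive species $\q$ such that $\h\cdot\h^*\cdot\cS(\q)$ is FSD.
\end{theorem}

\begin{proof}
The interchange $\tau:\h\cdot\h^*\to\h^*\cdot\h=(\h\cdot\h^*)^*$ is a symmetric isomorphism of Hopf monoids, so $\h\cdot\h^*$ is orthogonal. Hence $\h\cdot\h^*\cdot\cS(\q)$ is orthogonal for every positive quadratic species $\q$.

For $n\geq1$, its component in degree $n$ is an orthogonal sum $V_n\oplus\q[n]$, where $V_n$ depends only on $\h$ and $\q[1],\dots,\q[n-1]$. By Lemma \ref{witt-lem}(c), we may choose the modules $\q[n]$ recursively so that $V_n\oplus\q[n]$ is isometric to a direct sum of copies of $\K S_n$. Each component then has an orthonormal basis permuted by $S_n$. These bases define a set species, with respect to which $\h\cdot\h^*\cdot\cS(\q)$ is FSD by Fact \ref{orth-fact}.
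\end{proof}

\end{document}
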